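\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\cD{{\mathcal D}}
\def\cL{{\mathcal L}}
\def\cR{{\mathcal R}}
\def\cI{{\mathcal I}}
\def\cH{{\mathcal H}}
\def\cQ{{\mathcal Q}}
\def\cW{{\mathcal W}}
\def\ua{\uparrow}
\def\da{\downarrow}
\def\eps{\varepsilon}
\def\one{{\bf 1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Dense first-order phase transitions\\ for a copolymer in an emulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the directed model of den Hollander and Whittington for a random
copolymer in an emulsion of large oil and water blocks, with interaction
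parameters $\alpha,\beta$ and oil density $p$. Earlier work found one critical
curve when the oil percolates and three when it does not. It was asked whether
the quenched free energy is smooth between these curves, and for percolating oil
a positive answer was published under a curvature assumption.

We show that the answer is negative for every $p\in(0,1)$: each open subset of
the localized phase contains a curve of first-order transitions. Consequently,
the set where the free energy fails to be analytic is exactly the closure of the
localized phase together with the diagonal $\alpha=\beta$. The new transitions
occur when a ratio of differences of block free energies is rational, so that
two different routes through the emulsion are equally good. We also show that,
in an open dense part of the localized phase, the polymer crosses water blocks
with positive frequency even when the oil percolates.

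\medskip\noindent
\emph{AMS subject classifications.} 60K35, 60K37, 82B27, 82B44.
\end{abstract}

\section{Introduction and main results}

\subsection{Background}

A copolymer made of hydrophobic and hydrophilic monomers gains energy by staying
near an interface between oil and water, and loses entropy in doing so. For a
single flat interface this competition produces one critical curve (Bolthausen
and den Hollander \cite{BdH}), and the free energy is infinitely differentiable
inside the localized phase (Giacomin and Toninelli \cite{GT}).

Den Hollander and Whittington \cite{dHW} replaced the flat interface by a random
arrangement of large blocks of oil and water. They derived a variational formula
for the free energy and identified a delocalized phase $\cD$ and a localized
phase $\cL$. They found one critical curve when the oil density $p$ is at least
the threshold $p_c$ of directed bond percolation, and two when $p<p_c$. The
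second of their open problems asks whether the free energy is infinitely
differentiable in $\cL$ for $p\ge p_c$, and in the subphases of $\cL$ for
$p<p_c$.

The analysis was continued by den Hollander and P\'etr\'elis. For $p\geq p_c$
they showed in \cite{dHP1} that the critical curve is strictly increasing and
that the transition off the diagonal is of second order. The third main theorem
of that paper states that the free energy is infinitely differentiable throughout
$\cL$, under an assumption on the curvature of a single interface free energy.
For $p<p_c$ they obtained in \cite{dHP2} four phases and three critical curves.
A version of the model with fewer restrictions on the path is treated in
\cite{dHP3}.

In the present paper we determine, for all $p$, the set on which the free energy
is not analytic. It contains all of $\cL$, because curves of first-order
transitions are dense there. This settles the problem in \cite{dHW} negatively.
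It also shows that the conclusion of the smoothness theorem in \cite{dHP1} is
false. In view of this conflict, our proofs use no result from the papers above,
and we derive the free energy from the definition of the model.

The mechanism has precedents in first-passage percolation. Steele and Zhang
\cite{SZ} found a point where the time constant is not differentiable under a
shift of Bernoulli weights. Krishnan, Rassoul-Agha and Sepp\"al\"ainen
\cite{KRS} showed that two atoms in the weight distribution produce a dense set
of such points. Foss, Konstantopoulos and Pyatkin \cite{FKP} found singularities
at rational weights for last passage on a random directed graph. From \cite{KRS}
we take the idea of planting two routes of equal weight along a geodesic, by the
modification method of van den Berg and Kesten \cite{BK} (see also Jacquet
\cite{J}). Those results do not cover our setting, where paths are directed, have
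a free endpoint and see dependent edge weights. Moreover, our weights are
implicit functions of the interaction parameters, and we must show that they
actually move across the ties.

The remainder of Section 1 describes the model and the results. Section 2
computes the free energy of a single block crossing. Section 3 identifies the
free energy of the polymer and studies the optimal routes through the emulsion.
Section 4 constructs the critical curves.

\subsection{The model}

The monomer types $\omega=(\omega_i)_{i\ge1}$ are i.i.d., equal to $A$ or $B$
with probability $\frac12$ each. The plane is tiled by the blocks $xL+(0,L]^2$,
$x\in\Z^2$. Their labels $\Omega=(\Omega(x))_{x\in\Z^2}$ are i.i.d.\ and
independent of $\omega$, equal to $A$ (oil) with probability $p\in(0,1)$ and to
$B$ (water) with probability $q=1-p$.

Paths are self-avoiding and step up, down or to the right. A step lies in the
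block that contains its midpoint, and carries the label of that block. A
\emph{crossing} is a path from $(0,0)$ whose steps lie in $(0,L]\times(-L,L]$,
stopped when it first reaches $(L,L)$ or $(L,-L)$. Let $\cW_{n,L}$ be the set of
$n$-step initial pieces of concatenations of translated crossings. This is the
corner restriction of \cite{dHW}. For $\alpha,\beta\in\R$, put
\begin{equation}
Z_n=\sum_{\pi\in\cW_{n,L_n}}e^{-H(\pi)},\qquad
-H(\pi)=\alpha\,m_A(\pi)+\beta\,m_B(\pi),
\end{equation}
where $m_k(\pi)$ counts the $i\le n$ for which both $\omega_i$ and the label of
the $i$-th step equal $k$. The polymer measure is $P_n(\pi)=e^{-H(\pi)}/Z_n$. We
assume throughout that $L_n\to\infty$ and $L_n/n\to0$.

\subsection{Free energy}

We express the free energy through a last-passage problem on the block scale.
This takes two definitions.

First, consider the vertices $(i,j)\in\Z^2$ with $i+j$ even, and call $i$ the
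time and $j$ the height. From $(i,j)$ an edge of direction $\ua$ leads to
$(i+1,j+1)$ across block $(i,j)$, and an edge of direction $\da$ leads to
$(i+1,j-1)$ across block $(i,j-1)$. Different vertices use disjoint pairs of
blocks. An edge has \emph{type} $(kl,d)$ if its direction is $d$, the block it
crosses has label $k$, and the other block of the pair has label $l$. For a
directed path $\Pi$ of such edges, $\nu(\Pi)\in\Z^8$ counts its edges of each
type. Given weights $w=(w^d_{kl})\in\R^8$, let
\begin{equation}
T_N(w)=\max_{\Pi}\,\ip{\nu(\Pi)}{w},\qquad g(w)=\lim_{N\to\infty}\tfrac1N\E T_N(w),
\end{equation}
where $\Pi$ runs over the $N$-step paths from the origin. A maximiser is called a
\emph{geodesic}. We write $1_S\in\R^8$ for the indicator of a set $S$ of types.
Thus $1_A$ indicates the types with $k=A$, $1_{BB}$ those with $kl=BB$, $1_d$
those with direction $d$, and $\one$ all types.

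Second, we specify the weights. Let $s_A,s_B>0$ and $\sigma\in\R$. Put $\xi_i=1$
if $\omega_i=B$ and $\xi_i=-1$ otherwise. For a finite family $\Gamma$ of
$t$-step paths with labelled steps, define
\begin{equation}\label{Phi}
Z(\Gamma)=\sum_{\pi\in\Gamma}\exp\Big[-\sum_{i\text{ labelled }A}s_A
-\sum_{i\text{ labelled }B}(s_B-\sigma\xi_i)\Big],\qquad
\Phi(\Gamma)=\E_\omega\log Z(\Gamma),
\end{equation}
with $\Phi(\emptyset)=-\infty$. A \emph{column} is a step to the right followed
by a vertical stretch of any length $y\in\Z$. Let $\cI^+_{j,t}$ be the family of
$t$-step paths of $j$ columns from $(0,0)$ to $(j,0)$, in which steps with
midpoint above height $0$ are labelled $A$ and the others $B$. Let $\cI^-_{j,t}$
be the same family with the labels exchanged. The two single interface free
energies are
\begin{equation}
u^\pm=u^\pm(s_A,s_B,\sigma)=\sup_{j,t\ge1}\tfrac1j\Phi(\cI^\pm_{j,t}).
\end{equation}
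For $s>0$, $|\theta|<s$ and $u\in\R$, put
\begin{equation}\label{Wdef}
\begin{gathered}
\Lambda(s,\theta)=\log\sum_{y\in\Z}e^{-s(1+|y|)+\theta y}
=\log\frac{e^{-s}\sinh s}{\cosh s-\cosh\theta},\\
W_0(s)=\log\frac4{e^{2s}-1},\qquad
W(s,u)=\min_{0\le\theta<s}\big[\max\{u,\Lambda(s,\theta)\}-\theta\big].
\end{gathered}
\end{equation}
The weight vector $w(s_A,s_B,\sigma)$ is given by $w^d_{kk}=w_{kk}=W_0(s_k)$ and
\begin{equation}\label{weights}
\begin{aligned}
w^\ua_{AB}&=W(s_A,u^+),&\qquad w^\da_{BA}&=W(s_B,u^+),\\
w^\da_{AB}&=W(s_A,u^-),& w^\ua_{BA}&=W(s_B,u^-).
\end{aligned}
\end{equation}

\begin{theorem}\label{T:fe}
For all $(\alpha,\beta)\in\R^2$ and $p\in(0,1)$, $\frac1n\log Z_n$ converges
a.s.\ to a constant $f=f(\alpha,\beta;p)$. It is the unique
$\lambda>\frac12\max\{\alpha,\beta\}$ such that
\begin{equation}\label{fe}
g\big(w(s_A,s_B,\sigma)\big)=0,\qquad
s_A=\lambda-\tfrac12\alpha,\quad s_B=\lambda-\tfrac12\beta,\quad
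\sigma=\tfrac12(\alpha+\beta).
\end{equation}
\end{theorem}

Theorem \ref{T:fe}, proved in Section 3.1, is the Legendre dual of the formula in
\cite[Theorem 1.3.1]{dHW}, with one difference. In \cite{dHW,dHP1,dHP2} the two
orientations of the interface are treated as equivalent. A step between heights
$0$ and $1$ always lies in the upper liquid, so reflection does not exchange them
exactly, and we do not assume that $u^+=u^-$. The \emph{four-type formula} of
those papers is obtained by using $u^+$ for both signs in (\ref{weights}). Our
analysis of $f$ on $\{\alpha>\beta\}$ applies without change to that formula, so
the results below do not hinge on this distinction.

\subsection{Phase diagram}

Exchanging $A$ and $B$ gives $f(\alpha,\beta;p)=f(\beta,\alpha;1-p)$. Let
$\rho^*=g(1_A)$ be the largest frequency at which oil blocks can be crossed. For
$\alpha\ge\beta$, let $F=F(\alpha,\beta;p)$ be the solution $\lambda$ of
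\begin{equation}\label{Fdef}
\rho^*\,W_0(\lambda-\tfrac12\alpha)+(1-\rho^*)\,W_0(\lambda-\tfrac12\beta)=0,
\end{equation}
and extend $F$ to $\alpha<\beta$ by the same symmetry. This is the free energy of
a polymer that ignores the interfaces. For $p\geq p_c$, where $\rho^*=1$, it
equals $\frac12\alpha+\frac12\log5$ on $\{\alpha\ge\beta\}$. We have $f\ge F$,
and as in \cite{dHW} the two phases are
\begin{equation}
\cD=\{(\alpha,\beta)\colon f=F\},\qquad \cL=\{(\alpha,\beta)\colon f>F\}.
\end{equation}
The set $\cL$ is open and meets every line parallel to the diagonal (see Section
4.1). For $p<p_c$ it comprises the phases called $\cD_2$, $\cL_1$ and $\cL_2$ in
\cite{dHP2}. Our main result is the following.

\begin{theorem}\label{T:main}
Let $p\in(0,1)$ and $\Sigma=\overline{\cL}\cup\{\alpha=\beta\}$.\\
(i) $(\alpha,\beta)\mapsto f$ is analytic on $\R^2\setminus\Sigma$.\\
(ii) $f$ is not differentiable at any point of the diagonal.\\
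(iii) Every non-empty open subset of $\cL$ contains a non-degenerate continuous
arc at no point of which $f$ is differentiable.
\end{theorem}

Thus, near any given point, $f$ is either analytic or not even differentiable
throughout a neighbourhood, and $\Sigma$ is the set where the second alternative
holds. The substance is in (iii). Inside $\cD$, (ii) goes back to
\cite[Section 4.2.3]{dHW}. Inside $\cL$ it decides a question raised there, where
a critical line on the diagonal was not expected.

The next theorem locates the transitions and gives a property of the path. For
$\alpha>\beta$, evaluate the weights at $\lambda=f$ and put
\begin{equation}\label{Rdef}
R^+=\frac{w^\da_{BA}-w_{BB}}{w_{AA}-w_{BB}},\qquad
R^-=\frac{w^\ua_{BA}-w_{BB}}{w_{AA}-w_{BB}}.
\end{equation}
These ratios compare the benefit of having oil next to a water block with the
benefit of crossing oil instead of water.

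\begin{theorem}\label{T:loc}
Let $p\in(0,1)$. There is an open dense subset $\cL_0$ of
$\cL\cap\{\alpha>\beta\}$, omitting at most the points where
$\max\{R^+,R^-\}=1>\min\{R^+,R^-\}$, such that the following hold at each point
of $\cL_0$.\\
(i) If $R^+$ and $R^-$ are rational, then $f$ is not differentiable.\\
(ii) There is a $c>0$ such that, a.s.\ for $n$ large, the $P_n$-probability that
the polymer crosses fewer than $cn/L_n$ pairs of two water blocks is at most
$e^{-cn}$.
\end{theorem}

For the four-type formula we have $R^+=R^-$. In that case no point is omitted,
and every rational level set of this one ratio in $\cL\cap\{\alpha>\beta\}$
consists of first-order transitions. Part (ii) shows that the optimisation cannot
be restricted to routes inside the oil cluster, even when $p\ge p_c$. Both
theorems are proved in Section 4.

\subsection{Heuristic explanation of the phase diagram}

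Suppose that the oil percolates. In $\cD$ all oil blocks are equally good, and
the polymer never needs to enter the water. In $\cL$ some oil blocks with a water
neighbour carry a small bonus, while crossing a water block has a fixed price.
Somewhere in the emulsion a single water block guards a route with so many
bonuses that the price is worth paying. Such places are rare, but the polymer
meets them with positive frequency.

Whenever an integer number of bonuses equals an integer number of prices, there
are places where two routes tie. When the parameters pass through such a value,
the polymer switches route at all these places simultaneously, and its energy
jumps. Nothing rounds off the jump, because the monomer disorder has averaged out
within each block.

\subsection{Open problems}

\begin{itemize}
\item[1.] We do not prove a converse of Theorem \ref{T:loc}(i). Is $f$
differentiable at each point of $\cL$ where no two routes with different weights
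tie? By convexity, $f$ is differentiable almost everywhere.
\item[2.] Do the jumps account for all of the variation of the optimal
frequencies, so that these form a complete devil's staircase?
\item[3.] We keep the corner restriction. Are first-order transitions also dense
in the model of \cite{dHP3}?
\end{itemize}

\section{Preparations}

Section 2.1 treats paths in a single liquid and the function $W$. Section 2.2
shows that (\ref{weights}) gives the free energies of crossings. Section 2.3
collects basic facts about $g$.

\subsection{Path entropies}

\begin{lemma}\label{L:bulk}
Let $s>0$ and $L\to\infty$.\\
(i) Let $b\in(0,1]$ and $j=bL+O(1)$. Consider paths of $j$ columns from height
$0$ to height $L$ whose heights after columns $1,\dots,j-1$ lie in $(0,L)$. For
some $t$, the number of such paths with $t$ steps is at least
\[
\exp\Big\{st+L\min_{0\le\theta<s}[b\Lambda(s,\theta)-\theta]-o(L)\Big\}.
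\]
(ii) For paths of $L$ columns from height $0$ to height $0$ with positive
intermediate heights, the same holds with the bound
$\exp\{st+L\Lambda(s,0)-o(L)\}$.
\end{lemma}

\begin{proof}
(i) Fix a small $\eps>0$, and choose $\theta\in(0,s)$ with
$b\,\partial_\theta\Lambda(s,\theta)=1-2\eps$. Let the first stretch be
$\lceil\eps L\rceil$. Draw the next $j-2$ stretches independently with
probabilities proportional to $e^{-s|y|+\theta y}$, and let the last stretch end
at height $L$. By the law of large numbers, with probability tending to $1$ the
height constraint holds, the last stretch is $\eps L+o(L)$ and the length
$|\pi|$ is $O(L)$. The sum of $e^{-s|\pi|}$ over these paths is therefore at
least
\[
\exp\{L[b\Lambda(s,\theta)-(1-2\eps)\theta-2\eps s]-o(L)\}.
\]
One of the $O(L)$ lengths carries at least the average share. Let $\eps\da0$.

(ii) Use the same construction with $\theta=0$.
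\end{proof}

\begin{lemma}\label{L:W}
Let $\eta=\eta(s,u)\in[0,1)$ be the solution of
\begin{equation}\label{eta}
e^{u}=\frac{2e^{-s}(\coth s+\eta)}{1-\eta^2}
\end{equation}
if $e^u>2e^{-s}\coth s$, and let $\eta=0$ otherwise. Put
$\Delta(s,u)=-\log(1-\eta^2)$.\\
(i) $W=W_0+\Delta$, and
$W(s,u)=(1-b)u+\min_\theta[b\Lambda(s,\theta)-\theta]$ for some $b\in(0,1]$.\\
(ii) $\eta$ is non-decreasing in $s$ and $u$, and
$\eta(s,\Lambda(s,0))=0$.\\
(iii) $\Delta$ is $C^1$. Both its partial derivatives are positive where
$\eta>0$ and vanish where $\eta=0$.\\
(iv) $\partial_sW\le-1$, and $W_0'$ is strictly increasing.
\end{lemma}

\begin{proof}
The substitution $e^\theta=\cosh s+\eta\sinh s$ gives
\[
\Lambda(s,\theta)-\theta=W_0(s)-\log(1-\eta^2),
\]
and turns $e^{\Lambda(s,\theta)}$ into the right-hand side of (\ref{eta}). So the
strictly convex function $\Lambda(s,\theta)-\theta$ has its minimum $W_0(s)$ at
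$\theta_*=\log\cosh s>0$. If $u\le\Lambda(s,\theta_*)$, then the minimum in
(\ref{Wdef}) is attained at $\theta_*$, and (i) holds with $b=1$. Otherwise it is
attained at the $\theta>\theta_*$ with $\Lambda(s,\theta)=u$, and (i) holds with
$b=1/\partial_\theta\Lambda(s,\theta)$.

The right-hand side of (\ref{eta}) has a positive derivative in $\eta$ and a
negative derivative in $s$. Hence $\eta$ is locally Lipschitz, and is smooth with
positive partial derivatives where it is positive. Together with
$\Lambda(s,0)<\Lambda(s,\theta_*)$ this gives (ii) and (iii). Finally,
$W_0'(s)=-2/(1-e^{-2s})$. Where $\eta>0$ we have $W=u-\theta$, so
$\partial_sW=\partial_s\Lambda/\partial_\theta\Lambda$. This is at most $-1$,
because $1+|y|\ge y$ in (\ref{Wdef}).
\end{proof}

\subsection{Free energies per pair of blocks}

Fix $s_A,s_B>0$ and $\sigma$, and let $s=\min\{s_A,s_B\}$. Constants $C$ may
depend on these parameters. Since $\omega$ is i.i.d., $\Phi$ is additive under
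concatenation of families. For a single path, $\Phi$ equals minus the sum of the
$s_k$ along its steps.

\begin{lemma}\label{L:union}
(i) If a family $\Gamma$ of $t$-step paths is the union of
$\Gamma_1,\dots,\Gamma_M$, then
\[
\Phi(\Gamma)\le\max_i\Phi(\Gamma_i)+\log M+|\sigma|\sqrt{2t\log M}.
\]
(ii) If the paths in $\Gamma$ have a common starting point, $t$ steps and at most
$L$ steps to the right, then $\Phi(\Gamma)\le CL-\frac14st$.
\end{lemma}

\begin{proof}
(i) Changing one $\xi_i$ changes $\log Z(\Gamma_i)$ by at most $2|\sigma|$. By
the Azuma--Hoeffding inequality, $\log Z(\Gamma_i)-\Phi(\Gamma_i)$ is
sub-Gaussian with variance parameter $\sigma^2t$. The expected maximum of $M$
such variables is at most $|\sigma|\sqrt{2t\log M}$.

(ii) Since $\Lambda(\eps,0)<\infty$, we have
$\log|\Gamma|\le\eps t+C_\eps L$ for each $\eps>0$. Apply (i) to the single paths
of $\Gamma$, use that
$|\sigma|\sqrt{2t\log M}\le\frac12st+\sigma^2s^{-1}\log M$, and take $\eps$ small.
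\end{proof}

\begin{lemma}\label{L:u}
The functions $u^\pm$ are finite, convex, non-increasing in $s_A$ and $s_B$, and
even in $\sigma$. If $\sigma=0$, then $u^\pm=\Lambda(s,0)$. If $s_A=s_B$, then
$u^+=u^-$.
\end{lemma}

\begin{proof}
Finiteness follows from Lemma \ref{L:union}(ii). The next three properties hold
for each $\Phi(\Gamma)$. For $\sigma=0$, the upper bound follows by replacing
$s_A$ and $s_B$ by $s$. The lower bound is Lemma \ref{L:bulk}(ii), applied in the
half-plane with the smaller $s_k$. For $s_A=s_B$, exchanging the labels amounts
to replacing $\sigma$ by $-\sigma$ and multiplying $Z(\Gamma)$ by
$\exp[\sigma\sum_{i\le t}\xi_i]$. Neither operation changes $\Phi$.
\end{proof}

For a type $\tau$, let $\Gamma_{L,t}(\tau)$ be the family of $t$-step crossings
of that type, and put $\Phi_L(\tau)=\max_t\Phi(\Gamma_{L,t}(\tau))$. There is a
crossing with $2L$ steps, so by Lemma \ref{L:union}(ii) the maximum is attained
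at some $t\in[2L,CL]$.

\begin{proposition}\label{P:pair}
For each type $\tau$, $\lim_{L\to\infty}\frac1L\Phi_L(\tau)=w_\tau(s_A,s_B,\sigma)$.
In particular, each weight is convex in $(s_A,s_B,\sigma)$ and even in $\sigma$.
\end{proposition}

\begin{proof}
Let $k$ be the label of the crossed block. For a family in which all steps,
except perhaps the first, have label $k$, we have
$\Phi(\Gamma)=\log|\Gamma|-s_kt+O(1)$. If both blocks have label $k$, then the
upper bound follows from
$\sum_\pi e^{-s_k|\pi|}\le e^{L[\Lambda(s_k,\theta_*)-\theta_*]}$. The lower bound
is Lemma \ref{L:bulk}(i) with $b=1$.

Now let the labels differ, and let $u$ be the one of $u^\pm$ that belongs to the
pair. Cut a crossing at its last visit to height $0$, say at $(j,0)$ after $t_1$
steps. The first part belongs to $\cI^\pm_{j,t_1}$ and contributes at most $ju$.
The second part lies in the crossed block and consists of one stretch and $L-j$
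columns. For each $\theta\in[0,s_k)$ it contributes at most
$s_k+(L-j+1)\Lambda(s_k,\theta)-\theta L$. For $t\le CL$ there are $O(L^2)$
choices of $(j,t_1)$, so Lemma \ref{L:union}(i) gives
\[
\Phi_L(\tau)\le L\big[\max\{u,\Lambda(s_k,\theta)\}-\theta\big]+o(L).
\]

For the lower bound, take $b$ from Lemma \ref{L:W}(i), and fix $j,t$ with
$\Phi(\cI^\pm_{j,t})\ge j(u-\eps)$. Concatenate $\lfloor(1-b)L/j\rfloor$ copies of
this family, whose paths stay within distance $t$ of the interface. Complete the
crossing by the paths of Lemma \ref{L:bulk}(i), or by their mirror images. This
gives $\Phi_L(\tau)\ge L[W(s_k,u)-\eps]-o(L)$.
\end{proof}

\subsection{The time constant}

The sequence $\E T_N(w)$ is superadditive, as is seen by following a geodesic and
restarting from its endpoint. Hence $g(w)$ exists and $\E T_N(w)\le Ng(w)$. The
labels at different times are independent, and those at one time affect $T_N$ by
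at most $\max w-\min w$. By Azuma--Hoeffding, $T_N/N\to g(w)$ a.s.

The function $g$ is convex, positively homogeneous and non-decreasing, and
$g(w+c\one)=g(w)+c$. It is therefore the support function of a compact convex set
of probability vectors,
\begin{equation}
g(w)=\max_{\rho\in\cR(p)}\ip{\rho}{w},\qquad
\cR(p)=\{\rho\colon\ip{\rho}{w'}\le g(w')\text{ for all }w'\}.
\end{equation}
Let $\partial g(w)$ be the set of maximisers. If $\Pi^N$ is any choice of
$N$-step geodesic for $w$, then each limit point of $\frac1N\E\nu(\Pi^N)$ lies in
$\partial g(w)$.

Call $v\in[0,\infty)^8$ \emph{unavoidable} for $w$ if $\ip{\rho}{v}>0$ for all
$\rho\in\partial g(w)$. This is equivalent to $g(w-v)<g(w)$. Indeed, if
$g(w-v)=g(w)$, then every maximiser for $w-v$ is a maximiser for $w$ with
$\ip{\rho}{v}=0$, and the converse is immediate.

\begin{lemma}\label{L:perc}
Let $S$ be a set of types. Suppose that, for some $K$, the expected number of
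vertices reached from the origin by $K$-step paths with all types in $S$ is less
than $1$. Then no $\rho\in\cR(p)$ is supported on $S$.
\end{lemma}

\begin{proof}
For a vertex $y$ reachable in $K$ steps, let $Y(y)$ be the least number of edges
with type outside $S$ on a path to $y$. For large $a$ we have
$\gamma=\sum_y\E e^{-aY(y)}<1$. Summing over the positions at times
$K,2K,\dots,JK$ gives $\E\exp\{-a[JK-T_{JK}(1_S)]\}\le\gamma^J$. By Jensen's
inequality, $g(1_S)<1$.
\end{proof}

\section{Free energy of the polymer}

Section 3.1 proves Theorem \ref{T:fe}. Section 3.2 shows that integer relations
between the weights produce flat pieces in the boundary of $\cR(p)$.

\subsection{Proof of Theorem \ref{T:fe}}

Write $w(\lambda)$ for the weights in (\ref{fe}). By Lemmas \ref{L:W} and
\ref{L:u}, they are continuous in $\lambda$ and decrease at rate at least $1$. By
following a straight path we get $g(w(\lambda))\ge pW_0(s_A)+qW_0(s_B)$, which
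tends to $\infty$ as $\lambda\da\frac12\max\{\alpha,\beta\}$. So (\ref{fe}) has a
unique solution.

With the parameters in (\ref{fe}), and $L=L_n$,
\begin{equation}
e^{-\lambda n}Z_n=\exp\Big[-\tfrac12\alpha\sum_{i\le n}\xi_i\Big]\,Z(\cW_{n,L}).
\end{equation}
By the law of large numbers, Azuma--Hoeffding and Borel--Cantelli, we a.s.\ have
$\log Z_n=\lambda n+\Phi(\cW_{n,L})+o(n)$. It remains to show that
$\Phi(\cW_{n,L})=o(n)$ for a.e.\ $\Omega$ when $g(w(\lambda))=0$.

\medskip\noindent
\emph{Upper bound.} Classify the paths by the number $N\le n/2L$ of completed
crossings, their directions and their end times. The number of classes is at most
$\sum_{N\le n/2L}2^N\binom nN=e^{o(n)}$. The unfinished crossing contributes at
most $CL$ by Lemma \ref{L:union}(ii). Lemma \ref{L:union}(i) and Proposition
\ref{P:pair} give
\begin{equation}\label{upper}
\Phi(\cW_{n,L})\le L\max_{0\le N\le n/2L}T_N(w(\lambda))+o(n).
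\end{equation}
The right-hand side is $o(n)$ a.s.\ whenever $g(w(\lambda))\le0$.

\medskip\noindent
\emph{Lower bound.} Fix $\eps>0$, and choose $K$ with
$\E T_K(w(\lambda))>-\eps K$. Concatenate $K$-step geodesics into an infinite path
$\Pi$. Their weights are i.i.d., so a.s.\ the first $N$ edges of $\Pi$ have weight
at least $-\eps N$ for all large $N$. Let the polymer follow $\Pi$, spending in
each crossing the number of steps that realises $\Phi_L(\tau)$. When too few steps
are left, let it follow the beginning of one fixed such crossing, at a cost
$O(L)$. The number $N$ of completed crossings tends to infinity and is at most
$n/2L$. Hence $\Phi(\cW_{n,L})\ge-\eps n-o(n)$. \qed

\medskip
Suppose that each path receives an additional factor $e^{-LN_{BB}}$, where
$N_{BB}$ counts its completed crossings of pairs of two water blocks. This factor
is constant on each class above, so (\ref{upper}) holds with $w(\lambda)$ replaced
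by $w(\lambda)-1_{BB}$. Consequently,
\begin{equation}\label{penal}
g(w(\lambda)-1_{BB})\le0\quad\Longrightarrow\quad
\sum_{\pi\in\cW_{n,L}}e^{-H(\pi)-LN_{BB}(\pi)}\le e^{\lambda n+o(n)}\quad\text{a.s.}
\end{equation}

\subsection{Analysis of $\cR(p)$}

In this section $w\in\R^8$ is general. The \emph{deficit} of the type $(kl,d)$ is
\[
\delta^d_{kl}=\max_{k',l'}w^d_{k'l'}-w^d_{kl},
\]
and a type is \emph{maximal} if its deficit is zero. The deficit of a path is
$\ip{\nu(\Pi)}{\delta}$. Among paths with given endpoints, maximising the weight is
the same as minimising the deficit. We call $w$ \emph{admissible} if
\begin{itemize}
\item[(A1)] for each $d$, $w^d_{BB}=\min_{k,l}w^d_{kl}$ and $\delta^d_{BB}>0$;
\item[(A2)] $\delta$ is unavoidable, i.e., no $\rho\in\partial g(w)$ is supported
on the maximal types.
\end{itemize}
Condition (A2) is open in $w$, since it says that $g(w-\delta)<g(w)$. A
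\emph{resonance} of $w$ is a vector $m\in\Z^8$, possibly zero, with
$\ip{m}{1_\ua}=\ip{m}{1_\da}=\ip{m}{w}=0$.

\begin{proposition}\label{P:face}
Let $w$ be admissible and let $m$ be a resonance of $w$. Then there are $c>0$ and
$\rho^1,\rho^2\in\partial g(w)$, with all coordinates positive, such that
$\rho^1-\rho^2=cm$.
\end{proposition}

The proof has three parts. We show that a geodesic has many stretches where it
can be improved, construct a fork with two equally good branches, and insert the
fork into such a stretch.

\subsubsection{Typical stretches of a geodesic}

Let $\Pi$ be the first $N$-step geodesic in some fixed ordering of the paths.

\begin{lemma}\label{L:window}
Let $v$ be unavoidable for $w$, let $D<\infty$ and let $\eps>0$. For all large
$K$, and then all large $J$, the following holds with $N=JK$. If $\Pi$ is cut into
$J$ pieces of length $K$, then the expected number of pieces with
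$\ip{\nu}{v}\le D$ is at most $\eps J$.
\end{lemma}

\begin{proof}
Put $\gamma=g(w)-g(w-v)>0$. Let $T^x_K$ denote $T_K$ for paths starting at $x$,
and let
\[
X(x)=\max\{0,\ T^x_K(w)-Kg(w),\ T^x_K(w-v)-Kg(w-v)\}.
\]
Since $\E T_K\le Kg$, Azuma--Hoeffding gives $\E e^{X(x)/\sqrt K}\le C_1$ with
$C_1$ independent of $K$. There are at most $(K+1)^J$ sequences $(x_j)$ of
starting points of the pieces, and along each of them the $X(x_j)$ are
independent. Hence
\[
\E\max_{(x_j)}\sum_jX(x_j)\le J\sqrt K\log[C_1(K+1)].
\]
A piece starting at $x$ has weight at most $Kg(w)+X(x)$. If $\ip{\nu}{v}\le D$,
then this bound improves by $K\gamma-D$. So the number $B$ of such pieces
satisfies
\[
(K\gamma-D)\,\E B\le Ng(w)-\E T_N(w)+J\sqrt K\log[C_1(K+1)].
\]
Divide by $J$, and let $J\to\infty$ followed by $K\to\infty$.
\end{proof}

\begin{lemma}\label{L:dir}
Under (A1), both $1_\ua$ and $1_\da$ are unavoidable.
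\end{lemma}

\begin{proof}
By symmetry it suffices to treat $1_\da$. Let $Y_\ua$ and $Y_\da$ be the weights
of the two edges leaving the origin. The straight upward path of length $K$ has
mean weight $K\E Y_\ua$. With positive probability it has only $BB$-edges, while
the path that steps down once and then goes up has $K-1$ maximal upward edges. For
large $K$ the second path is then strictly better. Hence
$g(w)\ge\frac1K\E T_K(w)>\E Y_\ua$.

On the other hand, bounding the maximum over paths by a sum gives, for $a,t>0$,
\[
a\,g(w-t1_\da)\le\log\E\big[e^{aY_\ua}+e^{a(Y_\da-t)}\big].
\]
Letting $t\to\infty$ and then $a\da0$, we find that $g(w-t1_\da)<g(w)$ for large
$t$.
\end{proof}

\subsubsection{A fork with two equally good branches}

Fix a maximal type $\tau^d$ for each direction $d$. Let $\tau_0$ be the type of
the downward edge at a vertex whose upward edge has type $\tau^\ua$, and let $e_0$
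be the corresponding unit vector. Write $m=m_+-m_-$ for the decomposition into
positive and negative parts. Define two lists of types by their count vectors,
\[
\ell_1=m_++\one+e_0,\qquad \ell_2=m_-+\one.
\]
Since $m$ is a resonance, $\ip{m}{\delta}=0$. Hence
$D=\ip{\ell_1}{\delta}=\ip{\ell_2+e_0}{\delta}$. Put
$\delta_0=\min_d\delta^d_{BB}>0$. Fix an integer $k>1+D/\delta_0$, and put
$k_0=3k+\ip{\ell_1}{\one}$.

Let $a$ and $b$ be vertices such that a path from $a$ to $b$ makes at least $k_0$
steps in each direction. \emph{Route} 1 makes all its upward steps first.
\emph{Route} 2 makes $k$ upward steps to a vertex $c$, then all its downward
steps, and then the remaining upward steps. Between $c$ and $b$ the routes bound a
rectangle (see Fig.\ 1). Extend both routes by the same arbitrary paths before $a$
and after $b$, and let $\cH$ be the set of vertices on the extended routes.

\begin{center}
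\setlength{\unitlength}{0.4cm}
\begin{picture}(16,11)(-2,-1.5)
\put(0,2){\line(1,1){7}}
\put(7,9){\line(1,-1){5}}
\put(2,4){\line(1,-1){5}}
\put(7,-1){\line(1,1){5}}
\put(0,2){\circle*{.3}}\put(2,4){\circle*{.3}}\put(12,4){\circle*{.3}}
\put(4.5,6.5){\circle{.7}}\put(9.5,6.5){\circle{.7}}
\put(4.5,1.5){\circle{.7}}\put(9.5,1.5){\circle{.7}}
\put(-.8,1.6){$a$}\put(1.3,4.3){$c$}\put(12.4,3.8){$b$}
\put(6.2,3.7){$BB$}\put(10,7.3){route 1}\put(10,.2){route 2}
\end{picture}

{\small Fig.\ 1. The two routes. The open circles mark the listed edges.}
\end{center}

We now choose the labels. Each vertex of $\cH$ other than $c$ starts at most one
route edge, so the type of that edge can be prescribed freely. Place the types of
list $\ell_i$ on the two sides of the rectangle that belong to route $i$,
according to their direction, avoiding the first $k$ and the last $k$ edges of
each side. Give every other route edge of direction $d$ the type $\tau^d$, except
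for the downward edge at $c$, whose type is forced to be $\tau_0$. At all vertices
outside $\cH$, label both blocks $B$. Then both routes have deficit $D$ and use
every type, and their count vectors differ by $m$.

\begin{lemma}\label{L:fork}
Let $x,y\in\cH$, with $x$ no later than $a$ and $y$ no earlier than $b$. The paths
of maximal weight from $x$ to $y$ are exactly the two routes.
\end{lemma}

\begin{proof}
We first note that, if a path of fewer than $k$ edges joins two vertices of $\cH$,
then these lie on a common route. Indeed, a directed path from one branch to the
other, starting and ending strictly between $c$ and $b$, must traverse the full
width of the rectangle. In particular, a path from $x$ to $y$ with all vertices in
$\cH$ is a route.

Let $\Gamma$ be an optimal path, and suppose that it makes an excursion from
$x'\in\cH$ to $y'\in\cH$ through vertices outside $\cH$. Each of these vertices
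adds at least $\delta_0$ to the deficit, and $\Gamma$ has deficit at most $D$. So
the excursion has fewer than $k$ edges, and $x'$ and $y'$ lie on a common route.
The piece of that route between them is not straight, since otherwise it would be
the only path from $x'$ to $y'$. Being shorter than $k$, it therefore contains no
listed edge.

If the piece does not contain the downward edge at $c$, then its deficit is zero.
If it does, then its deficit is that of $\tau_0$. In the latter case $x'$ lies on
the straight run from $a$ to $c$, so the excursion also begins with an edge of
type $\tau_0$. In both cases, replacing the excursion by the piece of route lowers
the deficit by at least $\delta_0$, which is a contradiction.
\end{proof}

\subsubsection{Proof of Proposition \ref{P:face}}

\emph{Step 1: good windows.} Cut the time axis into \emph{cells} of length $K_0$.
Call a cell \emph{bent} if $\Pi$ makes at least $k_0$ steps in each direction in
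it. By Lemmas \ref{L:window} and \ref{L:dir}, we can fix $K_0$ such that the
expected fraction of cells that are not bent is at most $\frac14$ for large $N$.

Put $C=\max w-\min w$. Group the cells into $J$ \emph{windows} of length $K$, so
that $N=JK$. By (A2) and Lemma \ref{L:window}, we can fix $K$ such that the
expected fraction of windows in which $\Pi$ has deficit at most $2CK_0$ is at most
$\frac18$ for large $J$. For $1<j<J$, let $E_j$ be the event that window $j$
contains a bent cell and that $\Pi$ has deficit larger than $2CK_0$ in each of the
windows $j-1$ and $j+1$. Then
\begin{equation}\label{good}
\sum_j\P(E_j)\ge\tfrac12J-2.
\end{equation}

Let $G_j$ be the following event. There are vertices $a,b$ with times in window
$j$ through which all geodesics pass, and there are two optimal paths from $a$ to
$b$ that use every type and whose count vectors differ by $m$.

\medskip\noindent
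\emph{Step 2: modification.} Let $\Omega\in E_j$. Let $[t_0,t_3]$ be the union of
the windows $j-1,j,j+1$, and let $[t_1,t_2]$ be the first bent cell in window $j$.
Build the fork from $a=\Pi_{t_1}$ to $b=\Pi_{t_2}$, extended along $\Pi$ to the
times $t_0$ and $t_3$. Let $\cQ$ be the set of vertices reachable from $\Pi_{t_0}$
with time less than $t_3$. Define $\Omega'$ by using the labels of Section 3.2.2
on $\cQ$ and those of $\Omega$ elsewhere. We claim that $\Omega'\in G_j$.

Write $V$ and $V'$ for the weights of paths in $\Omega$ and $\Omega'$. Continue
both routes along $\Pi$ to the times $0$ and $N$, without enlarging $\cH$. By
(A1), an edge starting outside $\cH$ has not gained weight. A route $P$ gains more
than $2CK_0$ over $\Pi$ in each outer window, loses at most $CK_0$ in the cell,
and loses nothing elsewhere. So, for $r\le t_1$ and $r'\ge t_2$,
\begin{equation}\label{gain}
V'(P[r,N])>V(\Pi[r,N])+CK_0,\qquad V'(P[0,r'])>V(\Pi[0,r'])+CK_0.
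\end{equation}
In particular, every geodesic $\Gamma$ for $\Omega'$ meets $\cH$.

Suppose that its last vertex in $\cH$ has time $t<t_2$. Let $P$ be a route through
this vertex, and put $r=\min\{t,t_1\}$. Let $X$ follow $P$ on $[r,t]$ and $\Gamma$
on $[t,N]$. Then $X$ starts at $\Pi_r$, and at most $K_0$ of its edges start in
$\cH$. By the optimality of $\Pi$ and (\ref{gain}),
\[
V'(X)\le V(X)+CK_0\le V(\Pi[r,N])+CK_0<V'(P[r,N]).
\]
So $P$ is strictly better than $\Gamma$ after time $t$, which is impossible.

Suppose next that the first vertex of $\Gamma$ in $\cH$ has time $t>t_1$. Let $P$
be a route through it, put $r'=\max\{t,t_2\}$, and let $X$ follow $\Gamma$ on
$[0,t]$ and $P$ on $[t,r']$. Then $X$ ends at $\Pi_{r'}$, and the same estimate
gives $V'(X)<V'(P[0,r'])$, which is again impossible.

Hence $\Gamma$ meets $\cH$ at a time $\le t_1$ and at a time $\ge t_2$. All paths
between these two vertices use only labels in $\cQ$. By Lemma \ref{L:fork},
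$\Gamma$ follows a route between them, which proves the claim.

\medskip\noindent
\emph{Step 3: counting.} The first geodesic for $\Omega'$ passes through
$\Pi_{t_1}$, so at time $t_0$ it is within distance $4K$ of $\Pi_{t_0}$. Thus
$\Omega'$ determines a set of at most $M=3K(14K+1)$ vertices outside which
$\Omega$ agrees with $\Omega'$. Only finitely many labels are involved, and summing
over the preimages of each $\Omega'$ gives
\[
\P(E_j)\le\min\{p,q\}^{-2M}\,\P(G_j).
\]
By (\ref{good}), $\chi=\sum_j1_{G_j}$ satisfies $\liminf_{J\to\infty}\E\chi/N>0$.
Choosing the first optimal path in each of these $\chi$ windows, or the second in
each, yields two geodesics $\Gamma^1,\Gamma^2$ with
\[
\nu(\Gamma^1)-\nu(\Gamma^2)=\chi m,\qquad \nu(\Gamma^i)\ge\chi\one.
\]
Take expectations, divide by $N$ and pass to a convergent subsequence. \qed

\section{Analysis of the critical curves}

Section 4.1 verifies admissibility and turns Proposition \ref{P:face} into a
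criterion for a first-order transition. Sections 4.2 and 4.3 show that the ratios
$R^\pm$ vary as the criterion requires. Section 4.4 completes the proofs.

\subsection{Criterion for a first-order transition}

We use the coordinates $z=(h,\sigma)$, with $h=\frac12(\alpha-\beta)$ and
$\sigma=\frac12(\alpha+\beta)$. Put
\[
s(z)=f-\tfrac12\alpha,\qquad w(z)=w\big(s(z),s(z)+h,\sigma\big),
\]
so that $g(w(z))=0$ for all $z$. The epigraph of $s$ is the set of $(z,s)$ with
$g(w(s,s+h,\sigma))\le0$. By Proposition \ref{P:pair}, $s$ is therefore convex and
even in $\sigma$, hence non-decreasing in $|\sigma|$. The one-sided derivatives
$D_vs$ and $D_vw$ exist in every direction $v$, because $s$ and the weights are
convex functions.

Let $h\ge0$. If $\Delta$ is replaced by $0$ in (\ref{weights}), then $g$ becomes
the left-hand side of (\ref{Fdef}). Hence $f\ge F$, and in $\cL$ at least one of
the four terms $\Delta$ is positive. Note that $F-\frac12\alpha$ depends on $h$
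only. For fixed $h$ and $\lambda=F$, we have $u^+\to\infty$ as $\sigma\to\infty$,
because some $\cI^+_{j,t}$ contains two paths with different sequences of labels.
Since $W(s,u)\ge u-s$, it follows that $z\in\cL$ for large $\sigma$.

We define $\cL_0$ as the set of $z\in\cL$ with $h>0$ for which $w(z)$ is
admissible. Condition (A1) holds whenever $h>0$, so $\cL_0$ is open.

\begin{lemma}\label{L:adm}
Let $z\in\cL$ with $h\ge0$, and suppose that $w(z)$ is not admissible. Then $h>0$
and, possibly after exchanging the signs and the directions,
\[
R^+=1>R^-,\qquad \eta(s_A,u^-)=0,\qquad (BA,\ua)\text{ is not maximal}.
\]
\end{lemma}

\begin{proof}
If $h=0$, then $u^+=u^-$ and $w_{AA}=w_{BB}<w^d_{AB}=w^d_{BA}$. So (A1) holds, and
the maximal edges are those leaving a vertex with two different labels. Such a
vertex has probability $r=2pq\le\frac12$. The expected number of vertices reached
by two maximal edges is $4r^2-r^3\le\frac78$, and Lemma \ref{L:perc} gives (A2).

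Let $h>0$. Reflection preserves the law of the labels, so we may assume that
$u^+\ge u^-$. Suppose first that $\eta(s_A,u^+)=0$. Then the maximal types are
exactly those that cross an $A$-block, and they all have weight $W_0(s_A)$. If
some $\rho\in\cR(p)$ were supported on them, then $\rho^*=1$ and
$W_0(s_A)=g(w(z))=0$. This would give $f=F$. So (A2) holds.

Suppose next that $\eta(s_A,u^+)>0$. Then $(AB,\ua)$ is the only maximal upward
type. If at most two of the downward types $AA$, $AB$, $BA$ are maximal, then the
expected number of maximal edges leaving a vertex is at most
\[
pq+\max\{p^2+pq,\,2pq\}=\max\{1-q^2,\,3pq\}<1,
\]
and Lemma \ref{L:perc} gives (A2). The only remaining case is
$w^\da_{BA}=w_{AA}=w^\da_{AB}$. There $R^+=1$, $\eta(s_A,u^-)=0$ and
$w^\ua_{BA}<w^\da_{AB}=w_{AA}$, so that $R^-<1$.
\end{proof}

\begin{lemma}\label{L:crit}
Suppose that $f$ is differentiable at $z$ along the line with direction $v$.\\
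(i) $\ip{\rho}{D_vw(z)}=0$ for all $\rho\in\partial g(w(z))$.\\
(ii) If $w(z)$ is admissible, then $\ip{m}{D_vw(z)}=0$ for each resonance $m$.\\
(iii) If $z\in\cL_0$ and $R^+(z)$ is rational, then $D_vR^+(z)=0$. The same holds
for $R^-$.
\end{lemma}

\begin{proof}
(i) For all $z'$ we have $\ip{\rho}{w(z')}\le g(w(z'))=0$, with equality at
$z'=z$. Hence $\ip{\rho}{D_{v}w}\le0$ and $\ip{\rho}{D_{-v}w}\le0$. By assumption,
$(s_A,s_B,\sigma)$ is differentiable at $z$ along the line. Each weight is convex
in these variables, so $D_vw+D_{-v}w\ge0$ in each coordinate. Since $\rho\geq0$,
both inequalities are equalities.

(ii) Apply (i) to the two maximisers in Proposition \ref{P:face} and subtract.

(iii) Let $R^+(z)=a/b$ with integers $a$ and $b\ge1$. Let $m$ have the entries
$b$, $-a$ and $a-b$ at the downward types $BA$, $AA$ and $BB$, and zero elsewhere.
Then, near $z$,
\[
\ip{m}{w}=b\,(w_{AA}-w_{BB})\,(R^+-a/b).
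\]
So $m$ is a resonance at $z$, and (ii) gives the claim. For $R^-$ use the upward
types.
\end{proof}

By evenness we may take $\sigma\ge0$. We split $\cL\cap\{h>0,\,\sigma\ge0\}$ into
\[
\cL'=\{s(h,\sigma)>s(h,0)\},\qquad \cL''=\{s(h,\sigma)=s(h,0)\}.
\]
The set $\cL'$ is open. In $\cL''$ the monomer disorder has no effect on the
excess free energy $s$.

\subsection{Critical curves in $\cL'$}

In this section a dot denotes the right derivative in $\sigma$. By convexity,
$\dot s>0$ on $\cL'$. Put $U^\pm(z)=u^\pm(s,s+h,\sigma)$ with $s=s(z)$. Call the
sign $\pm$ \emph{active} at $z$ if $\eta(s+h,U^\pm)>0$ and $\dot U^\pm>0$.

\begin{lemma}\label{L:active}
At each $z\in\cL'$ at least one sign is active, and $\dot R^\pm>0$ for an active
sign.
\end{lemma}

\begin{proof}
Clearly $\dot w_{AA}<0$ and $\dot w_{BB}<0$. If a sign is not active, then its two
weights in (\ref{weights}) also have negative derivatives, by Lemma \ref{L:W}.
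Indeed, either $\dot U^\pm\le0$, or $\eta(s,U^\pm)=\eta(s+h,U^\pm)=0$ and
$\partial_uW$ vanishes at both points. If neither sign were active, then all
weights would strictly decrease, contrary to $g(w(z))\equiv0$.

Next,
\[
R^\pm=\frac{\Delta(s+h,U^\pm)}{W_0(s)-W_0(s+h)}.
\]
For an active sign the numerator is positive and has a positive derivative. The
denominator is positive and has the derivative
$[W_0'(s)-W_0'(s+h)]\dot s<0$.
\end{proof}

\begin{proposition}\label{P:L1}
Every non-empty open set $O\subset\cL'$ meets $\cL_0$, and contains an arc on
which $f$ is not differentiable.
\end{proposition}

\begin{proof}
Choose $z\in O$ at which $s$ is differentiable. Suppose that $z\notin\cL_0$. In
the situation of Lemma \ref{L:adm}, some $\rho\in\partial g(w(z))$ gives no mass
to $(BA,\ua)$. Also $\dot w^\da_{AB}<0$, because $\eta(s_A,u^-)=0$. If the sign $+$
were not active, then $\ip{\rho}{\dot w}<0$, contrary to Lemma \ref{L:crit}(i). So
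$\dot R^+>0$. Slightly increasing $\sigma$ gives a point of $O$ with $R^+>1$,
which lies in $\cL_0$ by Lemma \ref{L:adm}. We may therefore shrink $O$ to a small
disc inside $\cL_0$.

For a large constant $C$, the functions $u^\pm(s,s+h,\sigma)+Cs$ are convex, and
locally non-decreasing in $s$. Since $z\mapsto s(z)$ is convex, the functions
$U^\pm+Cs$ are convex on $O$. Choose $z_0\in O$ at which $s$ and both of these
functions are differentiable. The directional derivatives of a convex function are
continuous at each point of differentiability \cite[Section 24]{R}. Hence a sign
that is active at $z_0$, say $+$, is active on a rectangle around $z_0$.

On this rectangle $R^+$ is continuous and $\dot R^+>0$, so $R^+$ is strictly
increasing in $\sigma$. For each rational number close to $R^+(z_0)$, the
corresponding level set contains the graph of a continuous function
$h\mapsto\sigma(h)$ on an interval. By Lemma \ref{L:crit}(iii), $f$ is not
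differentiable at any point of this graph.
\end{proof}

\subsection{Critical curves in $\cL''$}

We begin on the axis $\sigma=0$. There $u^\pm=\Lambda(s,0)$ and
$\eta(s,u^\pm)=0$. In particular, $R^+=R^-$, and we write $R(h)$ for the common
value. In this section a dot denotes the right derivative in $h$.

\begin{lemma}\label{L:axis}
If $h>0$ and $(h,0)\in\cL$, then $\dot R(h)\ne0$.
\end{lemma}

\begin{proof}
Put $x=W_0(s)$ and $y=W_0(s+h)$. The weights are $x$ for the types $AA$ and $AB$,
$y+\Delta$ for $BA$, and $y$ for $BB$. Here $\Delta=\Delta(s+h,\Lambda(s,0))>0$,
because the point lies in $\cL$. The largest weight is $x$ and the smallest is
$y$, so $g(w)=0$ implies $y\le0\le x$. With $G(R)=g(1_A+R1_{BA})$, the equation
$g(w)=0$ reads
\[
(x,y,\Delta)=(x-y)\,\big(1-G(R),\,-G(R),\,R\big).
\]
Suppose that $\dot R=0$. Since $G$ is Lipschitz, it follows that
$(\dot x,\dot y,\dot\Delta)=\kappa\,(x,y,\Delta)$ for some $\kappa\in\R$. Let
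$S(x)=\frac12\log(1+4e^{-x})$ be the inverse of $W_0$. Since $S(y)-S(x)=h$, we have
$\kappa\ne0$. Regarding $\eta$ and $\Delta$ as smooth functions of $(x,y)$, we get
\begin{equation}\label{euler}
\mathsf D\Delta=\Delta,\qquad \mathsf D=x\partial_x+y\partial_y.
\end{equation}
We will show that this is impossible.

We have $\Lambda(s,0)=W_0(s)+2\log\cosh\frac s2$ and $2\coth S(y)=2+e^y$. So
(\ref{eta}) becomes
\begin{equation}\label{PQ}
P=\Delta+\log Q,\qquad P=x+2\log\cosh\tfrac12S(x)+S(y),\qquad Q=2+e^y+2\eta.
\end{equation}
From (\ref{euler}) and $\Delta=-\log(1-\eta^2)\le\eta^2/(1-\eta^2)$ we get
$2\,\mathsf D\eta=(1-\eta^2)\Delta/\eta\le\eta$. Applying $\mathsf D$ to (\ref{PQ})
and using $y\le0$ gives
\[
P-\mathsf DP=\log Q-\frac{ye^y+2\,\mathsf D\eta}{Q}\ge\log Q-\frac\eta Q\ge\log(Q-\eta).
\]
The function $S$ is positive and convex, so $P$ is convex on $\R^2$. Therefore
\[
P-\mathsf DP\le P(0,0)=\log\tfrac12(3+\sqrt5)<\log\tfrac{21}8.
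\]
It follows that $e^y+\eta<\frac58$. Write $\eta=\frac58r$ with $r\in(0,1)$, so that
$e^y<\frac58(1-r)$. On the one hand,
\[
Q^2\le\Big(\frac{21+5r}8\Big)^2\le\frac{441+235r}{64}<7+4r.
\]
On the other hand, $x\ge0$ gives $P\ge S(y)$, and
$(1-\eta^2)^2\ge1-2\eta^2\ge1-r^2$. By (\ref{PQ}),
\[
Q^2=e^{2P}(1-\eta^2)^2\ge\Big(1+\frac{32}{5(1-r)}\Big)(1-r^2)
\ge\frac{37+27r}5>7+4r.
\]
This is a contradiction.
\end{proof}

\begin{proposition}\label{P:L2}
Let $z=(h,\sigma)\in\cL''$. Then $z\in\cL_0$ and $R^\pm(z)=R(h)$. If $R(h)$ is
rational, then $f$ is not differentiable at $z$.
\end{proposition}

\begin{proof}
Since $F-\frac12\alpha$ depends on $h$ only, $(h,0)\in\cL$. By Lemma \ref{L:adm},
$(h,0)\in\cL_0$. Proposition \ref{P:face} with $m=0$ gives a
$\rho\in\partial g(w(h,0))$ with all coordinates positive. The weights are convex
and even in $\sigma$, and $s(z)=s(h,0)$, so $w(z)\ge w(h,0)$. As
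$\ip{\rho}{w(z)}\le0=\ip{\rho}{w(h,0)}$, we conclude that $w(z)=w(h,0)$. This
proves the first claim.

If $R(h)$ is rational, then Lemmas \ref{L:crit}(iii) and \ref{L:axis} show that the
convex function $s(\cdot,0)$ has a corner at $h$. The function $s(\cdot,\sigma)$
lies above it and touches it at $h$, so it has a corner too.
\end{proof}

\subsection{Proof of Theorems \ref{T:main} and \ref{T:loc}}

\begin{proof}[Proof of Theorem \ref{T:main}]
(i) On the open set $\R^2\setminus\Sigma$ we have $f=F$. Off the diagonal, $F$ is
analytic by (\ref{Fdef}) and the implicit function theorem.

(ii) Let $h=0$. Suppose first that $z\in\cL$. Then $w(z)$ is admissible by Lemma
\ref{L:adm}. The vector $m$ with entry $1$ at $(AA,\ua)$, entry $-1$ at $(BB,\ua)$
and zero elsewhere is a resonance. The function $\ip{m}{w}=W_0(s)-W_0(s+h)$ has
the derivative $-W_0'(s)\ne0$ in $h$ at $h=0$. By Lemma \ref{L:crit}(ii), $f$ is
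not differentiable at $z$.

Suppose next that $z\in\cD$. For $\rho\in\cR(p)$, put $\rho_A=\ip{\rho}{1_A}$. At
all parameter values,
\[
\rho_A\,W_0(f-\tfrac12\alpha)+(1-\rho_A)\,W_0(f-\tfrac12\beta)\le g(w)=0,
\]
with equality at $z$. If $f$ were differentiable at $z$, then
$\partial_\alpha f=\frac12\rho_A$ for every $\rho\in\cR(p)$. But $\rho_A$ is not
constant on $\cR(p)$. Indeed, $g\ge\E T_1$ shows that its maximum is at least
$1-q^2$ and its minimum at most $p^2<1-q^2$.

(iii) By the two symmetries, it suffices to consider an open set
$O\subset\cL\cap\{h>0,\,\sigma>0\}$. If $O$ meets $\cL'$, then Proposition
\ref{P:L1} applies. Otherwise $O$ contains an open rectangle
$I\times I'\subset\cL''$. By Lemma \ref{L:axis}, the continuous function $R$ is not
constant on $I$, so it takes a rational value at some $h\in I$. By Proposition
\ref{P:L2}, $f$ is not differentiable on the segment $\{h\}\times I'$.
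\end{proof}

\begin{proof}[Proof of Theorem \ref{T:loc}]
The set $\cL_0$ is open. It is dense by Propositions \ref{P:L1} and \ref{P:L2}, and
the omitted points are described by Lemma \ref{L:adm}.

(i) In $\cL'$, combine Lemmas \ref{L:crit}(iii) and \ref{L:active}. In $\cL''$, use
Proposition \ref{P:L2}.

(ii) Let $z\in\cL_0$, and put $w=w(z)$ and $w'=w-1_{BB}$. Suppose that
$g(w')=g(w)$. Then $\partial g(w')\subset\partial g(w)$, and every
$\rho\in\partial g(w')$ has $\ip{\rho}{1_{BB}}=0$. The vector $w'$ satisfies (A1)
and has the same maximal types as $w$, so it is admissible. This contradicts
Proposition \ref{P:face} with $m=0$. Hence $g(w')<0$.

By continuity, the hypothesis of (\ref{penal}) holds for some $\lambda<f$. With
$c=\frac13(f-\lambda)$ we get, a.s.,
\[
P_n(N_{BB}<cn/L_n)\le e^{cn+\lambda n-fn+o(n)}=e^{-2cn+o(n)},
\]
which proves the claim.
\end{proof}

\begin{thebibliography}{99}

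\bibitem{BK} J.\ van den Berg and H.\ Kesten, Inequalities for the time constant
in first-passage percolation, Ann.\ Appl.\ Probab.\ 3 (1993) 56--80.

\bibitem{BdH} E.\ Bolthausen and F.\ den Hollander, Localization transition for a
polymer near an interface, Ann.\ Probab.\ 25 (1997) 1334--1366.

\bibitem{FKP} S.\ Foss, T.\ Konstantopoulos and A.\ Pyatkin, Probabilistic and
analytical properties of the last passage percolation constant in a weighted
random directed graph, arXiv:2006.01727.

\bibitem{GT} G.\ Giacomin and F.L.\ Toninelli, The localized phase of disordered
copolymers with adsorption, ALEA 1 (2006) 149--180.

\bibitem{dHP1} F.\ den Hollander and N.\ P\'etr\'elis, On the localized phase of a
copolymer in an emulsion: supercritical percolation regime, Commun.\ Math.\ Phys.\
285 (2009) 825--871.

\bibitem{dHP2} F.\ den Hollander and N.\ P\'etr\'elis, On the localized phase of a
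copolymer in an emulsion: subcritical percolation regime, J.\ Stat.\ Phys.\ 134
(2009) 209--241.

\bibitem{dHP3} F.\ den Hollander and N.\ P\'etr\'elis, Phase diagram for a
copolymer in a micro-emulsion, ALEA 13 (2016) 941--1037.

\bibitem{dHW} F.\ den Hollander and S.G.\ Whittington, Localization transition for
a copolymer in an emulsion, arXiv:math/0512374.

\bibitem{J} A.\ Jacquet, Geodesics in first-passage percolation cross any pattern,
arXiv:2204.02021.

\bibitem{KRS} A.\ Krishnan, F.\ Rassoul-Agha and T.\ Sepp\"al\"ainen, Geodesic
length and shifted weights in first-passage percolation, arXiv:2101.12324.

\bibitem{R} R.T.\ Rockafellar, \emph{Convex Analysis}, Princeton University Press,
1970.

\bibitem{SZ} J.M.\ Steele and Y.\ Zhang, Nondifferentiability of the time constants
of first-passage percolation, Ann.\ Probab.\ 31 (2003) 1028--1051.

\end{thebibliography}

\end{document}
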